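\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\def\cA{{\mathcal{A}}}
\def\cM{{\mathcal{M}}}
\def\cE{{\mathcal{E}}}
\def\cF{{\mathcal{F}}}
\def\cJ{{\mathcal{J}}}
\def\cP{{\mathcal{P}}}
\def\cX{{\mathcal{X}}}
\def\bB{{\mathbf{B}}}
\def\bC{{\mathbf{C}}}
\def\bR{{\mathbb{R}}}
\def\E{{\mathbb{E}}}
\def\W{{\mathbb{W}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Wiener Chaos Solutions by Reflection]
{Wiener Chaos Solutions of Degenerate Parabolic Equations:
A Reflection Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60H15; Secondary 35R60, 60H40}
\keywords{Degenerate Parabolic Equations, Dilation, Propagator,
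Stochastic Convolution, Wiener Chaos}

\begin{abstract}
A short proof is given of the theorem of Lototsky and Rozovskii on the
existence, uniqueness, regularity, and iterated integral expansion of
the Wiener Chaos solution of a degenerate linear parabolic equation.
No solvability theory for stochastic equations is used. Reflection of
the deterministic trajectories in time turns the stochastic convolution
into the diagonal of a Hilbert space-valued martingale, after which all
stochastic estimates reduce to the It\^o isometry and Doob's inequality.
The constants in the energy estimate are computed, and their dependence
on the parameters is corrected.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(V,H,V')$ be a normal triple of Hilbert spaces. The subject of this
paper is the linear equation
\begin{equation}\label{eq:main}
du=(\cA u+f)\,dt+\sum_{k\ge1}(\cM_ku+g_k)\,dw_k,\quad 0<t\le T,
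\quad u(0)=u_0,
\end{equation}
where the $w_k$ are independent standard Wiener processes and
\begin{enumerate}
\item[(i)] the operator $-\cA$ is coercive;
\item[(ii)] the noise may cancel the dissipation produced by $\cA$, but
may not exceed it;
\item[(iii)] the input $u_0,f,g_k$ is non-random and square integrable.
\end{enumerate}
Because of (ii), the usual energy method gives no bound on $u$ in $V$.
Lototsky and Rozovskii showed that \eqref{eq:main} nevertheless has a
unique Wiener Chaos solution. This solution is regular in a weighted
sense, is square integrable at each time, and is the sum of a series of
iterated It\^o integrals. The result is Theorem 9.1 of \cite{LR}, the
main existence and regularity theorem of that work, and a variant is
Theorem 4.1 of \cite{LRAP}. Our purpose is to give it a simpler proof.

The proofs in \cite{LR,LRAP} have three components. First, the noise is
damped and the resulting equation is solved by the theorem on strongly
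parabolic stochastic equations \cite[Theorem 3.1.4]{Roz}. That theorem
rests on Galerkin approximations and on the It\^o formula for the square
of the norm in a normal triple; see Krylov \cite{Kr} for a streamlined
proof of this formula. Second, the Fourier coefficients of the solution
are written as multiple integrals and summed with the help of It\^o's
theorem on Hermite polynomials \cite{Ito}. Third, the resulting $n$-fold
integrals are differentiated in time, separately for $u_0$, $f$, and $g$.

Here all three components are replaced by repeated use of one lemma
about the integral
\[
X(t)=\sum_{k\ge1}\int_0^t\Phi_{t,s}G_k(s)\,dw_k(s),
\]
where $\Phi$ is the solution operator of $\dot v=\cA v$. Continuity of
$X$ is not obvious, because the trajectory $t\mapsto\Phi_{t,s}x$,
continued by zero to $t<s$, has a jump. But $X$ does not depend on how
the trajectory is continued. If we continue it \emph{by reflection}, it
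belongs to the Hilbert space in which the deterministic equation is
solved, and all elements of that space are continuous. Then $X(t)$ is
the value at the point $t$ of a martingale $N(t)$ with values in that
space, and Doob's inequality applies. The only results taken without
proof are Lions's theorem on the deterministic equation, the
Cameron--Martin theorem, and the basic properties of the It\^o integral.

Several ideas come from earlier work. Expansions of solutions in iterated
integrals go back to Krylov and Veretennikov \cite{KV}. Le Jan and Raimond
\cite[Proposition 3.1]{LJR} bound such an expansion by induction in the
setting of Dirichlet forms. The cancellation between consecutive chaoses,
which is inequality \eqref{eq:step} below, is the mechanism behind the
computations in \cite{LR,LRAP}. Maximal inequalities for contractive
stochastic convolutions originate with Kotelenez \cite{Kot}. Deriving them
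from a martingale in a larger space is the dilation method of Hausenblas
and Seidler \cite{HS}, and our construction is a dilation of the type
considered by van Neerven and Veraar \cite[Section 4]{NV}. Closest to it
is an argument of Veraar and van Winden \cite[Proposition 2.1]{VW}, who use
a martingale of trajectories, continued by zero, for analytic semigroups.
I have not seen the reflected version in the literature. It applies to
operators that are only measurable in time, and it yields continuity
without an approximation argument.

Sections \ref{sec:det} and \ref{sec:chaos} contain the background,
Section \ref{sec:conv} the lemma about $X$, and Section \ref{sec:main}
the theorem. Three details of the statement printed in \cite{LR} cannot
be taken literally: the constants in the energy estimate, the norm used
for continuous trajectories, and the uniqueness class. We correct the
first, and understand the other two in the sense in which they are proved
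in \cite{LR}. The examples in Section \ref{sec:ex}, which are not part of
the proof, show that the literal versions are false.

Throughout, Hilbert spaces are real and separable, $V'$ has the dual norm,
and $\langle\cdot,\cdot\rangle$ is the duality between $V'$ and $V$. The
symbol $\|\cdot\|$ stands for the norm in $H$ and in $\ell_2(H)$. We write
$\cM v=(\cM_kv)_{k\ge1}$, $g=(g_k)_{k\ge1}$,
$\int G\,dw=\sum_k\int G_k\,dw_k$, and $a^+=\max(a,0)$.

\section{Deterministic Parabolic Equations}\label{sec:det}

Let $\cA(t):V\to V'$ and $\cM_k(t):V\to H$ be bounded linear operators.
As is implicit in \cite{LR}, they are strongly Borel measurable in
$t\in[0,T]$, and the norms of $\cA(t)$ are bounded by a number $K$. For
$t>T$ we give the operators their values at $T$. The precise form of
(i)--(iii) is the following set of \textbf{assumptions}, in which $v\in V$
and $t\in[0,T]$ are arbitrary.
\begin{enumerate}
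\item[\textbf{A1}]
$\langle\cA(t)v,v\rangle+\delta\|v\|_V^2\le C_1\|v\|^2$, with
$\delta>0$ and $C_1\in\bR$.
\item[\textbf{A2}]
$2\langle\cA(t)v,v\rangle+\|\cM(t)v\|^2\le C_2\|v\|^2$, with $C_2\in\bR$.
\item[\textbf{A3}]
$u_0\in H$, $f\in L_2((0,T);V')$, and $g\in L_2((0,T);\ell_2(H))$ are
non-random.
\end{enumerate}
By \textbf{A2}, the operators $\cM(t):V\to\ell_2(H)$ are bounded
uniformly in $t$.

For a compact interval $J$, let $\cX(J)$ be the Hilbert space of functions
$v\in L_2(J;V)$ with $\dot v\in L_2(J;V')$, normed by
$\|v\|_{\cX(J)}^2=\int_J(\|v\|_V^2+\|\dot v\|_{V'}^2)\,dt$. We use the
classical theorem of Lions \cite[Chapter XVIII]{DL}.

\begin{theorem}\label{th:Lions}
Let $J=[s,b]$. The space $\cX(J)$ is continuously embedded in $\bC(J;H)$,
and its elements satisfy
$\|v(t)\|^2=\|v(s)\|^2+2\int_s^t\langle\dot v,v\rangle\,dr$.
Under \textbf{A1}, for all $x\in H$ and $\varphi\in L_2(J;V')$, the problem
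\begin{equation}\label{eq:det}
\dot v=\cA v+\varphi,\qquad v(s)=x,
\end{equation}
has exactly one solution in $\cX(J)$.
\end{theorem}

An exponential factor will reduce everything to the case $C_2=0$.

\begin{lemma}\label{lm:det}
Let \textbf{A1} and \textbf{A2} hold with $C_2=0$. For $0\le s\le t$, put
\[
\kappa(t)=\frac2\delta\,(1+2C_1^+t),\qquad
\rho=\|x\|+\sqrt{\kappa(t)}\,\|\varphi\|_{L_2((s,t);V')}.
\]
Then the solution of \eqref{eq:det} satisfies
\begin{equation}\label{eq:detest}
\|v(t)\|^2+\int_s^t\|\cM v\|^2dr\le\rho^2,\qquad
\int_s^t\|v\|_V^2\,dr\le\frac{\kappa(t)}4\,\rho^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $e(\tau)=\|v(\tau)\|^2-2\int_s^\tau\langle\cA v,v\rangle\,dr$.
By \textbf{A2},
$e(\tau)\ge\|v(\tau)\|^2+\int_s^\tau\|\cM v\|^2dr$.
Put $\mu=\max_{[s,t]}\sqrt e$. By \textbf{A1},
$2\delta\int_s^t\|v\|_V^2\,dr\le(1+2C_1^+t)\mu^2$. Thus \eqref{eq:detest}
holds with $\mu$ in place of $\rho$. Since $\|x\|\le\mu$, it follows that
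\[
e(\tau)=\|x\|^2+2\int_s^\tau\langle\varphi,v\rangle\,dr\le\rho\mu,
\qquad s\le\tau\le t,
\]
and so $\mu\le\rho$.
\end{proof}

Write $\Phi_{t,s}x$ for the solution of \eqref{eq:det} with $\varphi=0$.
By uniqueness, $\Phi_{t,s}=\Phi_{t,r}\Phi_{r,s}$. In the setting of the
lemma these operators are contractions on $H$, so that
\[
\|\Phi_{t',s'}x-\Phi_{t,s}x\|\le\|x-\Phi_{s',s}x\|
+\|\Phi_{t',s}x-\Phi_{t,s}x\|\to0
\]
as $s'\downarrow s$ and $t'\to t$. In particular, $\Phi_{t,s}x$ is a Borel
function of $(t,s)$. By \eqref{eq:detest} and Fubini's theorem, the solution
of \eqref{eq:det} with $v(0)=0$ and $\varphi\in L_2((0,T);H)$ is given by
Duhamel's formula
\begin{equation}\label{eq:Duh}
v(t)=\int_0^t\Phi_{t,s}\varphi(s)\,ds.
\end{equation}

\section{The Cameron--Martin Basis and the Propagator}\label{sec:chaos}

Let $\{\cF^W_t\}$ be the completed filtration generated by the $w_k$.
Denote by $\cP$ the space of predictable $\ell_2(H)$-valued processes $G$
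with $|G|_T<\infty$, where
\[
|G|_t^2=\E\int_0^t\|G(s)\|^2ds.
\]
For $G\in\cP$, the integral $\int_0^tG\,dw$ is a continuous martingale and
commutes with bounded linear operators. Its second moment is $|G|_t^2$
(the It\^o isometry), and the second moment of its maximal norm on $[0,T]$
is at most $4|G|_T^2$ (Doob's inequality). The same holds with any Hilbert
space in place of $H$ \cite[Chapters 3 and 4]{DZ}.

Fix an orthonormal basis $\{m_i\}$ of $L_2((0,T))$ consisting of bounded
functions, and put $\xi_{ik}=\int_0^Tm_i\,dw_k$. Let $\cJ$ be the set of
arrays $\alpha=(\alpha_i^k)_{i,k\ge1}$ of non-negative integers with
$|\alpha|=\sum_{i,k}\alpha_i^k<\infty$. The zero array is denoted by $(0)$.
The normalized Hermite polynomials $\xi_\alpha$ are the coefficients in
the $L_2(\Omega)$-convergent expansion
\begin{equation}\label{eq:gen}
\cE(z):=\exp\sum_{i,k}\Big(z_{ik}\xi_{ik}-\frac{z_{ik}^2}2\Big)
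=\sum_{\alpha\in\cJ}\frac{z^\alpha}{\sqrt{\alpha!}}\,\xi_\alpha,
\end{equation}
where finitely many of the real numbers $z_{ik}$ are non-zero. By the
Cameron--Martin theorem \cite{CM}, they form an orthonormal basis of
$L_2(\Omega,\cF^W_T)$. The Fourier coefficients of a random element $\eta$
are written $[\eta]_\alpha=\E(\eta\,\xi_\alpha)$. If $\alpha_i^k>0$, then
$\alpha^-(i,k)$ is the array obtained by lowering this entry by one.
Terms with $\alpha_i^k=0$ are omitted from the sums below.

\begin{definition}\label{def:sol}
A formal series $u=\sum_\alpha u_\alpha\xi_\alpha$ is a $w(V,V')$
\textbf{Wiener Chaos solution} of \eqref{eq:main} if its coefficients belong
to $L_2((0,T);V)$ and satisfy, in $V'$, the \textbf{propagator}
\begin{equation}\label{eq:prop}
u_\alpha(t)=u_0I(|\alpha|=0)+\int_0^t(\cA u_\alpha+\varphi_\alpha)\,ds,
\end{equation}
where $\varphi_{(0)}=f$ and, for $|\alpha|\ge1$,
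\[
\varphi_\alpha=\sum_{i,k}\sqrt{\alpha_i^k}\,
\big(\cM_ku_{\alpha^-(i,k)}+g_kI(|\alpha|=1)\big)m_i.
\]
\end{definition}

\begin{definition}\label{def:Q}
Let $B$ be a separable Banach space, $Q=(q_k)$ a sequence of positive
numbers, and $q^\alpha=\prod_{i,k}q_k^{\alpha_i^k}$. We write
$u\in L_{2,Q}(\W;B)$ if the $q^\alpha u_\alpha$ are the Fourier coefficients
of an element of $L_2(\Omega,\cF_T^W;B)$.
\end{definition}

For a Hilbert space $B$, this means that
$\sum_\alpha q^{2\alpha}\|u_\alpha\|_B^2<\infty$.

The propagator is linked to the It\^o integral by a standard integration
by parts formula (cf.\ \cite[Lemma 5.1]{LR}), whose proof we include.

\begin{lemma}\label{lm:ibp}
For $F\in\cP$ and $\alpha\in\cJ$,
\[
\Big[\int_0^TF\,dw\Big]_\alpha
=\sum_{i,k}\sqrt{\alpha_i^k}\int_0^T[F_k(s)]_{\alpha^-(i,k)}\,m_i(s)\,ds.
\]
\end{lemma}

\begin{proof}
The exponential martingale $\cE_s=\E(\cE(z)|\cF_s^W)$ satisfies
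$d\cE_s=\cE_s\sum_{i,k}z_{ik}m_i(s)\,dw_k(s)$. By the It\^o isometry,
\[
\E\Big(\cE(z)\int_0^TF\,dw\Big)
=\sum_{i,k}z_{ik}\,\E\Big(\cE(z)\int_0^TF_km_i\,ds\Big).
\]
Substitute \eqref{eq:gen} and compare the coefficients of $z^\alpha$.
\end{proof}

\section{Stochastic Convolution and Reflection}\label{sec:conv}

Let $\bB=L_2((0,T);V)\cap\bC([0,T];H)$, with
$\|v\|_\bB^2=\int_0^T\|v\|_V^2\,dt+\sup_t\|v(t)\|^2$. On the Borel set
$H\setminus V$ we put $\|v\|_V=\infty$ and $\cM v=0$.

\begin{lemma}\label{lm:key}
Let \textbf{A1} and \textbf{A2} hold with $C_2=0$, and let $G\in\cP$. Then
the process $X(t)=\int_0^t\Phi_{t,s}G(s)\,dw(s)$ has a modification with
trajectories in $\bB$, and
\begin{equation}\label{eq:B}
\E\|X\|_\bB^2\le C\,|G|_T^2,
\end{equation}
with $C$ independent of $G$. Moreover, $\cM X\in\cP$ and
\begin{equation}\label{eq:contr}
\E\|X(t)\|^2+|\cM X|_t^2\le|G|_t^2,\qquad 0\le t\le T.
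\end{equation}
\end{lemma}

\begin{proof}
Write $\cX=\cX([0,T])$. For $s\in[0,T]$ and $x\in H$, define the reflected
trajectory
\[
(R_sx)(t)=\Phi_{s+|t-s|,\,s}\,x,\qquad 0\le t\le T.
\]
Its two halves agree at $t=s$. Hence $R_sx\in\cX$ and, by \eqref{eq:detest},
\[
\|R_sx\|_\cX^2\le2(1+K^2)\int_s^{2T}\|\Phi_{r,s}x\|_V^2\,dr
\le(1+K^2)\,\kappa(2T)\,\|x\|^2.
\]
The map $s\mapsto R_sx\in\cX$ is measurable, because its compositions with
the functionals $v\mapsto(v(t),y)_H$ are measurable and these functionals
span a dense subspace of the dual of $\cX$. Therefore
\[
N(t)=\int_0^tR_sG(s)\,dw(s)
\]
is a continuous $\cX$-valued martingale, and
$\E\sup_t\|N(t)\|_\cX^2\le C|G|_T^2$ by Doob's inequality. Evaluation at
the point $t$ is a bounded operator from $\cX$ to $H$, and
$(R_sx)(t)=\Phi_{t,s}x$ for $s\le t$. Consequently, for each $t$,
\[
X(t)=\big(N(t)\big)(t)\quad\text{with probability one.}
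\]
Since $\cX$ is continuously embedded in $\bC([0,T];H)$, the right-hand side
is continuous in $t$, and its norm is at most a constant times
$\|N(t)\|_\cX$. This gives the continuous modification and the bound on
$\E\sup_t\|X(t)\|^2$. It also shows that $X$ and $\cM X$ are predictable.

Next, by Fubini's theorem and \eqref{eq:detest},
\[
\int_0^T\Big(\sum_k\E\int_0^r\|\Phi_{r,s}G_k(s)\|_V^2\,ds\Big)dr
\le\frac{\kappa(T)}4\,|G|_T^2.
\]
So, for almost all $r$, $X(r)$ is an It\^o integral in $V$, and the
left-hand side equals $\E\int_0^T\|X\|_V^2\,dr$. This proves \eqref{eq:B}.
For the same $r$, the operator $\cM(r)$ can be moved under the integral.
By the It\^o isometry, the left-hand side of \eqref{eq:contr} then equals
\[
\sum_k\E\int_0^t\Big(\|\Phi_{t,s}G_k(s)\|^2
+\int_s^t\|\cM(r)\Phi_{r,s}G_k(s)\|^2dr\Big)ds,
\]
and, by \eqref{eq:detest}, the expression in parentheses is at most
$\|G_k(s)\|^2$.
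\end{proof}

\section{Existence and Regularity of the Solution}\label{sec:main}

\begin{theorem}\label{th:main}
Let \textbf{A1}--\textbf{A3} hold. Then \eqref{eq:main} has exactly one
$w(V,V')$ Wiener Chaos solution $u$, and the following is true.
\begin{enumerate}
\item For every $q\in(0,1)$ and $Q=(q,q,\ldots)$,
\[
u\in L_{2,Q}\big(\W;L_2((0,T);V)\big)\cap
L_{2,Q}\big(\W;\bC([0,T];H)\big).
\]
\item For each $t\in[0,T]$, $u(t)$ belongs to $L_2(\Omega;H)$ and
\begin{equation}\label{eq:energy}
\E\|u(t)\|^2\le3e^{C_2t}\Big(\|u_0\|^2+\int_0^te^{-C_2s}
\big(C_f\|f(s)\|_{V'}^2+\|g(s)\|^2\big)ds\Big),
\end{equation}
where $C_f=\frac2\delta\big(1+(2C_1-C_2)^+t\big)$.
\item For each $t\in[0,T]$, with convergence in $L_2(\Omega;H)$,
\begin{equation}\label{eq:KV}
\begin{split}
u(t)=u_{(0)}(t)+\sum_{n\ge1}\sum_{k_1,\ldots,k_n\ge1}
\int_0^t\int_0^{s_n}\!\!\cdots\!\int_0^{s_2}
\Phi_{t,s_n}\cM_{k_n}\cdots\Phi_{s_2,s_1}&\\
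\big(\cM_{k_1}u_{(0)}+g_{k_1}\big)(s_1)\,
dw_{k_1}(s_1)\cdots dw_{k_n}(s_n)&.
\end{split}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
The free term $\varphi_\alpha$ in \eqref{eq:prop} involves only coefficients
of order $|\alpha|-1$. Existence and uniqueness therefore follow from
Theorem \ref{th:Lions} by induction on $|\alpha|$.

Multiplication of $u,f,g$ by $e^{-C_2t/2}$ replaces $\cA$ with $\cA-C_2/2$,
the operator $\Phi_{t,s}$ with $e^{-C_2(t-s)/2}\Phi_{t,s}$, and the pair
$(C_1,C_2)$ with $(C_1-C_2/2,\,0)$. Statements (1)--(3) are invariant under
this change. So we assume that $C_2=0$, and then $C_f=\kappa(t)$.

Starting from $U_0=u_{(0)}$ and $G^0=\cM U_0+g$, define
\begin{equation}\label{eq:rec}
U_{n+1}(t)=\int_0^t\Phi_{t,s}G^n(s)\,dw(s),\qquad G^{n+1}=\cM U_{n+1}.
\end{equation}
By Lemma \ref{lm:key}, the recursion is well defined and
\begin{equation}\label{eq:step}
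\E\|U_{n+1}(t)\|^2+|G^{n+1}|_t^2\le|G^n|_t^2.
\end{equation}
Adding these inequalities and using \eqref{eq:B}, we get
\begin{equation}\label{eq:two}
\sum_{n\ge1}\E\|U_n(t)\|^2\le|G^0|_t^2,\qquad
\sup_{n\ge1}\E\|U_n\|_\bB^2\le C\,|G^0|_T^2.
\end{equation}

We claim that $U_n$ is the part of $u$ of order $n$:
\begin{equation}\label{eq:ident}
[U_n(t)]_\alpha=u_\alpha(t)\,I(|\alpha|=n).
\end{equation}
This is clear for $n=0$. If it holds for $n$, then, for almost all $s$,
\[
[G^n_k(s)]_\beta=\big(\cM_ku_\beta(s)+g_k(s)I(|\beta|=0)\big)\,I(|\beta|=n).
\]
Lemma \ref{lm:ibp} with $F(s)=\Phi_{t,s}G^n(s)I(s\le t)$ now gives
\[
[U_{n+1}(t)]_\alpha=I(|\alpha|=n+1)\int_0^t\Phi_{t,s}\varphi_\alpha(s)\,ds,
\]
which, by \eqref{eq:Duh} and \eqref{eq:prop}, is \eqref{eq:ident} for $n+1$.

By \eqref{eq:two}, the series $\sum_nq^nU_n$ converges absolutely in
$L_2(\Omega;\bB)$ for $0<q<1$. By \eqref{eq:ident}, the Fourier coefficients
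of its sum are $q^{|\alpha|}u_\alpha$. This proves (1).

Also by \eqref{eq:ident}, the $U_n(t)$ are orthogonal. Hence, by
\eqref{eq:two}, $\sum_nU_n(t)$ converges in $L_2(\Omega;H)$, and its sum has
the Fourier coefficients $u_\alpha(t)$. Writing out the recursion
\eqref{eq:rec} turns the equality $u(t)=\sum_nU_n(t)$ into \eqref{eq:KV}.
This proves (3).

Finally, by \eqref{eq:two}, the triangle inequality, and Lemma \ref{lm:det}
applied to $U_0$,
\[
\begin{split}
\big(\E\|u(t)\|^2\big)^{1/2}
&\le\big(\|U_0(t)\|^2+|\cM U_0+g|_t^2\big)^{1/2}\\
&\le\|u_0\|+\sqrt{C_f}\,\|f\|_{L_2((0,t);V')}+|g|_t.
\end{split}
\]
Squaring gives (2).
\end{proof}

\begin{remark}\label{rm:const}
The energy estimate is stated in \cite{LR}, where $C_1>0$, in the form
\begin{equation}\label{eq:printed}
\E\|u(t)\|^2\le3e^{C_2t}\Big(\|u_0\|^2+C_f\int_0^t\|f\|_{V'}^2\,ds
+\int_0^t\|g\|^2ds\Big),
\end{equation}
with $C_f$ depending only on $\delta$ and $C_1$. Inequality
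\eqref{eq:energy} implies \eqref{eq:printed} in each of the following cases:
\begin{itemize}
\item $C_2\ge2C_1$, with $C_f=2/\delta$; this can always be arranged,
because \textbf{A2} remains true when $C_2$ is increased;
\item $C_2\ge0$, with $C_f=2(1+2C_1T)/\delta$;
\item $C_2$ is arbitrary, $f=0$, and $g=0$.
\end{itemize}
By Example \ref{ex:const}, neither the sign condition nor the linear growth
in $T$ can be removed from the second case.
\end{remark}

\begin{remark}
The functions $q^\alpha u_\alpha$ solve the propagator in which $\cM_k$ and
$g_k$ are replaced with $q_k\cM_k$ and $q_kg_k$. Applying Theorem
\ref{th:main} to these data gives the weighted version
\cite[Theorem 4.1]{LRAP}, with the same correction of the constants.
In particular, suppose that \eqref{eq:main} is strongly parabolic, that is,
a term $\varepsilon\|v\|_V^2$ with $\varepsilon>0$ can be added on the left
of \textbf{A2}. Then \textbf{A2} holds for $p\cM$ with some $p>1$, and
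statement (1) holds for all $q<p$.
\end{remark}

\section{Examples}\label{sec:ex}

The examples below account for the three differences in wording between
Theorem \ref{th:main} and \cite[Theorem 9.1]{LR}. In all of them $\cM=0$ and
$u_0=0$, and free terms that are not mentioned are zero.

\begin{example}[The constants]\label{ex:const}
Let $V=H=\bR$ and $\delta=C_1=1$. If $\cA=0$, $C_2=0$, and $f=1$, then
$u(t)=t$, and \eqref{eq:printed} forces $C_f\ge T/3$. If $\cA=-1$, $C_2=-2$,
and $g_1=1$, then \eqref{eq:printed} reads $(1-e^{-2t})/2\le3te^{-2t}$, which
is false for large $t$.
\end{example}

\begin{example}[Continuous trajectories]
The proof in \cite{LR} establishes statement (1) in the sense of Definition
\ref{def:Q}. A literal application of \cite[Definition 7.1]{LR} to the
non-Hilbert space $\bC([0,T];H)$ would require instead that
$\sum_\alpha q^{2\alpha}\sup_t\|u_\alpha(t)\|^2<\infty$. This can fail for
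every $Q$. Take $V=H=\bR$, $T=1$, $\cA=0$, and $g_1=1$, so that $u=w_1$, and
let $\{m_i\}$ be the Haar basis. The non-zero coefficients of $u$ are the
functions $\int_0^tm_i\,ds$. For each $j\ge0$, there are $2^j$ of them with
maximum $2^{-1-j/2}$, so that every $j$ contributes $q_1^2/4$ to the sum.
\end{example}

\begin{example}[The uniqueness class]
Definition \ref{def:sol} requires $u_\alpha\in L_2((0,T);V)$, as do
\cite[Definitions 3.1 and 3.5]{LRAP}, and this is the class in which the
proof in \cite{LR} gives uniqueness. The general definition in
\cite[Section 6]{LR} allows $L_1((0,T);V)$. In that class even the
deterministic equation can have several solutions; see \cite{BMV} for related
failures of Lions's theory outside $L_2$.

Let $T=1$, let $H=\ell_2$ with basis $e_0,e_1,\ldots$, and let
$\|v\|_V^2=\sum_j2^jv_j^2$. For $2^{-j-1}<t\le2^{-j}$, put
$\cA(t)e_l=-2^le_l$ if $l\ne j,j+1$, and
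\[
\cA(t)e_j=-\frac{e_j}{4t}-\pi2^je_{j+1},\qquad
\cA(t)e_{j+1}=-\frac{e_{j+1}}{4t}+\pi2^je_j.
\]
Set $\cA(0)=\cA(1)$. These operators are uniformly bounded from $V$ to $V'$,
and $\langle\cA(t)v,v\rangle\le-\|v\|_V^2/8$. The function defined on the
same intervals by
\[
v(t)=t^{-1/4}\big(e_{j+1}\cos\theta+e_j\sin\theta\big),\qquad
\theta=\pi\big(2^jt-\tfrac12\big),
\]
is continuous on $(0,1]$ and satisfies $\dot v=\cA v$. As $t\to0$, its norm
in $V$ is of order $t^{-3/4}$ and its norm in $V'$ is of order $t^{1/4}$.
Thus $v$ is a non-zero element of $L_1((0,1);V)$ with
$v(t)=\int_0^t\cA v\,ds$.
\end{example}

\end{document}
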